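# Capillary hypersurfaces on umbilical supports: Lorentzian rigidity without stability, and stable drops in hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Minkowski and anti-de Sitter space, every compact immersed spacelike capillary hypersurface on a spacelike or timelike totally umbilical support is totally umbilical. No stability, convexity or embeddedness is assumed. For spacelike supports this holds for every elliptic Weingarten equation. The same is true in de Sitter space for timelike supports, and for noncompact spacelike supports under a hypothesis on the position of the hypersurface. In Riemannian hyperbolic space we show that stable immersed capillary hypersurfaces on a totally geodesic or equidistant support are spherical caps once the normalized mean curvature exceeds a constant independent of the dimension.

## 1. Introduction

Throughout, $n\ge2$ and $x:\Sigma^n\to M^{n+1}$ is a smooth immersion of a compact connected manifold with nonempty boundary. It has unit normal $\nu$, outward conormal $\mu$, second fundamental form $h=\bar\nabla\nu$ and mean curvature $H=\operatorname{tr}h$. We write $A=h-(H/n)g$. If $M$ is Lorentzian, $\Sigma$ is spacelike and $\nu$ is future-directed.

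Let $P\subset M$ be a connected complete totally umbilical hypersurface with unit normal $N$. We say that $\Sigma$ *meets $P$ at a constant angle* if $x(\partial\Sigma)\subset P$, the intersection there is transverse, and $\langle\nu,N\rangle$ is constant on $\partial\Sigma$. If also $H$ is constant, $\Sigma$ is *capillary*. Differentiating the angle condition gives
$$h(\mu,Z)=0\qquad\text{for all }Z\in T\partial\Sigma. \tag{1}$$

### Previous results

Alías and Pastor [AP] classified capillary surfaces ($n=2$) with embedded connected boundary on planes and hyperboloids of Minkowski space, and raised the question in higher dimensions. Pastor [P] treated surfaces in the other Lorentzian space forms. López and Pyo [LP], also with embedded boundary, settled the pseudosphere for $n=2$ and the hyperplane for all $n$. They left the hyperboloid open. Gao [G1, G2] and Chen–Deng–Xie–Yin [CDXY] treated higher order mean curvatures and their quotients, for graphs on hyperplanes and for *convex* hypersurfaces on hyperboloids.

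Ma, Ma and Yang [MMY] proved that *stable* capillary hypersurfaces are umbilical when the support is spacelike with nonnegative intrinsic curvature. They left open the three negatively curved cases [MMY, §7.2]: hyperboloids in Minkowski space, all spacelike supports in anti-de Sitter space, and hyperbolic slices in de Sitter space.

In Riemannian space forms, stable immersed capillary hypersurfaces are umbilical when the support is a sphere [WX], a horosphere [GWX] or a Euclidean hyperplane [S]. The remaining supports are the totally geodesic and equidistant hypersurfaces of hyperbolic space. Alexandrov-type theorems are known there for embedded hypersurfaces [CP]. The stability problem for immersions is recorded as open in [MMY, §7.3].

### New results

Let $\Gamma\subset\mathbb R^n$ be open, convex and symmetric. Let $\mathcal W$ be a smooth symmetric function on $\Gamma$ with all $\partial_i\mathcal W>0$. We call $\Sigma$ *elliptic Weingarten* if its principal curvatures lie in $\Gamma$ and satisfy $\mathcal W(\kappa)=0$. This includes constant mean curvature of any value. It also includes constant $H_k$ and constant $H_k/H_l$, $l<k$, for $k$-convex hypersurfaces.

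Up to isometry, a spacelike support of nonpositive intrinsic curvature is a slice $\{t=t_0\}$ of an open region $U_P=(I\times X,\,-dt^2+f(t)^2g_X)$ of the space form:

| Space form | $X=\mathbb R^n$ | $X=\mathbb H^n$ |
|---|---|---|
| Minkowski | $f=1$ | $f=t$ |
| anti-de Sitter | none | $f=\cos t$ |
| de Sitter | $f=e^t$ | $f=\sinh t$ |

The only other spacelike supports are the round spheres of de Sitter space.

**Theorem 1.** *Let $P$ be a spacelike support of nonpositive intrinsic curvature in a Lorentzian space form. Let $\Sigma$ be elliptic Weingarten and meet $P$ at a constant angle. In de Sitter space assume one of the following:*

*(a) $x(\Sigma)\subset U_P$;*

*(b) the boundary is embedded and $x(\operatorname{int}\Sigma)\cap P=\emptyset$.*

*Then $\Sigma$ is an embedded totally umbilical ball.*

**Theorem 2.** *Let $P$ be a timelike support in any Lorentzian space form. Every capillary hypersurface on $P$ is totally umbilical.*

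These theorems answer the question of Alías–Pastor and López–Pyo in every dimension, even for immersed and disconnected boundaries. They settle the Minkowski and anti-de Sitter cases left open in [MMY] completely, and the de Sitter case under (a) or (b). Stability is not needed in any of them.

Round supports are a true exception. In $-dt^2+\cosh^2t\,g_{\mathbb S^n}$, solve the equation $H=1$ for a graph $t(\vartheta)$ depending only on latitude, with $t(0)=t'(0)=0$. The solution is even, so a thin band $|\vartheta|\le\delta$ is capillary on the slice $t=t(\delta)$. Its principal curvatures on the equator are $1,0,\dots,0$.

**Theorem 3.** *Let $P\subset\mathbb H^{n+1}$ be totally geodesic or equidistant, and let $\theta\in(0,\pi)$. There is a number $\sigma_0$, depending only on $\theta$ and the principal curvature of $P$, with the following property. Every stable immersed capillary hypersurface on $P$ with contact angle $\theta$ and $|H|\ge n\sigma_0$ is a spherical cap.*

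Two cases are not settled here: Theorem 1 in de Sitter space when both (a) and (b) fail, and Theorem 3 below the threshold.

Theorem 1 uses the reflection method of Alexandrov [A] and Serrin [Se]. The additional work is to handle hypersurfaces with several sheets and hypersurfaces that cross the de Sitter horizon. Theorem 2 follows from one divergence identity. Theorem 3 starts from the test function of [WX, MMY] and adds a localization estimate and a family of Pohozaev-type identities.

## 2. A reflection lemma

Suppose $M=I\times X$ as a manifold, with projections $t$ and $\pi$, and with $\partial_t$ future timelike. Suppose $P$ is spacelike and divides $M$ into open sets $M_\pm$ such that

$(\ast)$ every point strictly above a point of $M_+\cup P$, on the same fibre of $\pi$, lies in $M_+$.

Let $\Sigma$ be elliptic Weingarten, meet $P$ at a constant angle $\gamma>0$, and satisfy $x(\operatorname{int}\Sigma)\subset M_+$. Extend $x$ to a spacelike immersion of a slightly larger open manifold $\Sigma'$, with $x(\Sigma'\setminus\Sigma)\subset M_-$. The map $D=\pi\circ x$ is a local diffeomorphism. On $\partial\Sigma$,
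$$\nu=\cosh\gamma\,N+\sinh\gamma\,\bar m=\frac{N}{\cosh\gamma}-\tanh\gamma\,\mu, \tag{2}$$
where $\bar m$ is the unit normal of the boundary in $P$ on the side onto which $\Sigma$ projects.

A *mirror* consists of an isometric involution $R$ of $M$ and a smooth function $d$. We require that $R$ preserve $P$, $M_\pm$ and the time orientation, that $d\circ R=-d$, and that $\{d=0\}$ be the fixed set of $R$, with $\bar\nabla d\ne0$ on it. On the fixed set $\bar\nabla d$ is spacelike, and it is orthogonal to $N$ along $P$.

A *lift* is a smooth map $j$ from an open subset of $\Sigma'$ containing $\{d=0\}$ into $\Sigma'$, such that $D\circ j=\pi\circ R\circ x$ and $j=\mathrm{id}$ on $\{d=0\}$. Put
$$F=t\circ x\circ j-t\circ R\circ x,\qquad G=-F/d,\qquad C=\Sigma\cap\{d\le0\}.$$
The function $G$ is smooth across $\{d=0\}$. There, $(x\circ j)_*Z=R_*Z+(ZF)\,\partial_t$. Pairing with $\nu$ shows that
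$$G\text{ is a positive multiple of }\langle\nu,\bar\nabla d\rangle\text{ on }\{d=0\}. \tag{3}$$

Call the mirror *good* if $j$ is defined on $C$ and $G>0$ on $C$. Since $\Sigma$ is compact, goodness is an open condition in a smooth family of mirrors and lifts.

**Lemma 4.** *If $j$ is defined on $C$ and $F\ge0$ on $C$, then either the mirror is good or $R$ preserves $x(\Sigma)$.*

*Proof.* Let $O=\operatorname{int}\Sigma\cap\{d<0\}$. By $(\ast)$, $j(C)\subset\Sigma$ and $j(O)\subset\operatorname{int}\Sigma$. Locally on $C$, the function $F$ is therefore the difference of two graphs solving the same Weingarten equation.

The symmetric matrices with eigenvalues in $\Gamma$ form a convex set, and the shape operator of a graph is affine in its Hessian. So near any point where the two graphs are tangent, $F$ solves a homogeneous linear uniformly elliptic equation with smooth coefficients.

Suppose $F$ vanishes somewhere in $O$. By the strong maximum principle it vanishes on a component $O_1$ of $O$, so $x\circ j=R\circ x$ on $\overline{O_1}$. Consider the compact set $S=\overline{O_1}\cup j(\overline{O_1})$. The local diffeomorphism $j$ sends $\overline{O_1}\cap\partial\Sigma$ into $\partial\Sigma$. Every other point of $\overline{O_1}$ lies in $O_1$ or on $\{d=0\}$, whose two sides $j$ interchanges. Hence $S\cap\operatorname{int}\Sigma$ is open. By connectedness $S=\Sigma$, and $R$ preserves $x(\Sigma)$.

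Now suppose $F>0$ on $O$. Then $G\ge0$ on $\overline O$. A point of $C\setminus\overline O$ is a boundary local minimum of $d|_\Sigma$ with $d=0$, and there $G>0$ by (2) and (3). It remains to exclude $G(q)=0$ at three kinds of points.

*(i) $q\in\operatorname{int}\Sigma$ and $d(q)=0$.* Here $F$ and its differential vanish, contrary to Hopf's lemma.

*(ii) $q\in\partial\Sigma$ and $d(q)<0$.* Then $F(q)=0$, so $j(q)\in\partial\Sigma$. Since $j(C)\subset\Sigma$, the boundaries of the two graphs are tangent in $P$ and have the same $\bar m$. By (2) the graphs are tangent. This again contradicts Hopf's lemma.

*(iii) $q\in\partial\Sigma$ and $d(q)=0$.* By (3), $e=\bar\nabla d$ is orthogonal to both $\nu$ and $N$, so it is tangent to $\partial\Sigma$. The function $\langle\nu,\bar\nabla d\rangle$ on $\partial\Sigma\cap\{d=0\}$ has a minimum at $q$. For $Z$ tangent to this submanifold, $\bar\nabla^2d(Z,\nu)=0$, because $d$ is odd and $R$ fixes $Z$ and $\nu$. Hence $h(Z,e)=0$.

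Together with (1), this shows that $e$ is a principal direction. So $h$ is $R$-invariant at $q$, and the two graphs agree to second order.

The leading coefficient matrix at $q$ of the equation for $F$ is a positive multiple of $\dot{\mathcal W}(h)$. It too is $R$-invariant, so $e$ and $\mu$ are orthogonal with respect to it. Choose coordinates $y$ centred at $q$ in which $C=\{y_1,y_2\ge0\}$ and this matrix is the identity. After discarding the positive part of the zero order coefficient, the equation gives $\mathcal LF\le0$. Also $F=O(|y|^3)$.

Let $\delta=1/(8n+8)$ and $\psi=y_1y_2-\delta|y|^2$. On the cone $\{\psi>0,\ y_1>0\}$,
$$\tfrac14|\nabla\psi|^2+\psi\Delta\psi\ \ge\ \big(\tfrac12-2(n+1)\delta\big)y_1y_2\ \ge\ \tfrac\delta4|y|^2 .$$
Therefore
$$\mathcal L(\psi^{5/4})\ge\tfrac54\psi^{-3/4}\big(\tfrac\delta4|y|^2-O(|y|^3)\big)>0$$
near the vertex. Since $F>0$ on the closed cone minus its vertex, the maximum principle on a small truncated cone gives $F\ge\varepsilon\psi^{5/4}$ for some $\varepsilon>0$. Along an interior ray the right side has order $|y|^{5/2}$. This contradicts $F=O(|y|^3)$. ∎

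## 3. Proof of Theorem 1

### 3.1 Robertson–Walker regions

**Proposition 5.** *Let $M=(I\times X,-dt^2+f^2g_X)$, where $X=\mathbb R^n$ or $\mathbb H^n$ and $\log f$ is concave. An elliptic Weingarten hypersurface meeting a slice at a constant angle is a radial graph over a geodesic ball.*

*Proof. One side.* Suppose $t$ attains its maximum and its minimum at interior points $q_+$ and $q_-$. Comparison with the slices gives, for all $i$,
$$\kappa_i(q_+)\le (f'/f)(t_{\max})\le (f'/f)(t_{\min})\le\kappa_i(q_-).$$
Strict monotonicity of $\mathcal W$ forces equality throughout. So the top slice solves the equation, and by the strong maximum principle $\Sigma$ lies in it. This contradicts transversality.

Thus one of the two extrema is attained only on the boundary. Reversing time if necessary, and replacing $\mathcal W(\kappa)$ by $-\mathcal W(-\kappa)$, we are in the setting of §2.

*Reflection.* Let $o\in X$ be the centre of the smallest ball containing $D(\partial\Sigma)$. A reflection of $X$ that preserves $x(\Sigma)$ also preserves $x(\Sigma)\cap P=x(\partial\Sigma)$, so it fixes $o$.

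Let $\Pi\subset X$ be a hyperplane missing $o$. Translation along a geodesic perpendicular to $\Pi$ gives coordinates $(y,z)\in\mathbb R\times\Pi$ with $\Pi=\{y=0\}$ and $y(o)>0$. Each map $R_\lambda:y\mapsto2\lambda-y$ is an isometry. Let $\Phi$ be the local flow on $\Sigma'$ of the pullback of $\partial_y$ by $D$. Use the mirrors and lifts
$$d_\lambda=y-\lambda,\qquad j_\lambda(q)=\Phi_{2(\lambda-y(q))}(q).$$

Very negative $\lambda$ are good, since $C_\lambda$ is empty. Suppose there is a first value $\lambda_*\le0$ that is not good. If $q\in\Sigma$ and $y(q)<\lambda_*$, then $j_\lambda(q)$ stays in the compact set $\Sigma$ for $y(q)\le\lambda<\lambda_*$. So $j_{\lambda_*}$ is defined on $C_{\lambda_*}$, and $F\ge0$ there. By Lemma 4, $R_{\lambda_*}$ fixes $o$, which is false. Hence $\lambda=0$ is good, and $\partial_yt>0$ at every point of $\Sigma$ over $\Pi$.

This holds for every $\Pi$ missing $o$. So wherever $D(q)\ne o$, the gradient of $t$ in the metric $D^*g_X$ is a positive multiple of the direction towards $o$.

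The geodesic from $D(q)$ to $o$ therefore lifts to a path in $\Sigma$ starting at $q$: the function $t$ increases along the lift, so it cannot reach the boundary. Its endpoint depends continuously on $q$ and lies in the finite set $\Sigma\cap D^{-1}(o)$. Hence the endpoint is constant, and uniqueness of lifts shows that $D$ is injective on $\Sigma$. The image is star-shaped about $o$ with radial boundary normal, so it is a ball, and $t$ is radial. ∎

**Lemma 6.** *In a space form, a rotationally symmetric elliptic Weingarten ball is totally umbilical.*

*Proof.* Let $r$ be the radius of the orbits, as a function of the distance from the pole. Let $\kappa_1$ be the meridian curvature and $\kappa_2$ the other principal curvature. The Codazzi equation reads
$$\kappa_2'=(r'/r)(\kappa_1-\kappa_2).$$
At the pole $\kappa_1=\kappa_2=:\kappa_0$. Near this value, the Weingarten equation gives $\kappa_1$ as a smooth decreasing function of $\kappa_2$. So $(\kappa_2-\kappa_0)^2$ is nonincreasing near the pole, and it vanishes there. Uniqueness for ordinary differential equations extends this to the whole ball. ∎

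All five warping functions in the table are log-concave. So Theorem 1 holds whenever $x(\Sigma)\subset U_P$. This covers Minkowski hyperplanes and case (a).

### 3.2 Hyperboloids and anti-de Sitter space

For a future hyperboloid centred at the origin, $U_P$ is the set where $\langle x,\ell\rangle<0$ for every future null vector $\ell$.

In anti-de Sitter space $\{\langle x,x\rangle=-1\}\subset\mathbb R^{n,2}$, the region $U_P$ consists of the points $\sin t\,a+\cos t\,z$. Here $|t|<\pi/2$, $a$ is a fixed unit timelike vector, and $z\in\mathbb H^n\subset a^\perp$. It is the set where $\langle x,\ell\rangle<0$ for every future null $\ell\in a^\perp$. In the universal cover it is a component of that set.

The ambient gradient of $\langle x,\ell\rangle$ is $\ell$ in the first case and $\ell+\langle x,\ell\rangle x$ in the second. It is never zero and never timelike. So $\langle x,\ell\rangle$ has no critical point on a spacelike hypersurface. Its maximum on $\Sigma$ is attained on $\partial\Sigma$, and is negative. Hence $x(\Sigma)\subset U_P$, and §3.1 applies.

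### 3.3 Crossing the de Sitter horizon

Assume (b) and $x(\Sigma)\not\subset U_P$. Write points of de Sitter space as $(\sinh t,\cosh t\,\omega)\in\mathbb R^{n+1,1}$, and let $\pi$ be the projection to $\omega\in\mathbb S^n$. After an isometry, possibly reversing time, either
$$P=\{x_1=\tau,\ x_0<0\},\quad \tau>1,\quad a=e_1,$$
or
$$P=\{x_1-x_0=\tau\},\quad\tau>0,\quad a=e_0+e_1.$$
We may also arrange that the circumcentre $o\in P$ of $x(\partial\Sigma)$ lies over $e_1$.

The past side of $P$ is contained in $U_P$. So $\operatorname{int}\Sigma$ lies on the future side $M_+$, and §2 applies. The set $B=\mathbb S^n\setminus\pi(P)$ is $\{\omega_1\le0\}$ in the first case and $\{-e_1\}$ in the second.

Let $\mathcal N$ be the set of past null vectors $\ell=(-1,\omega_\ell)$ orthogonal to $a$. Then $\omega_\ell\in B$, and $U_P$ is a component of $\{\langle x,\ell\rangle<0\text{ for all }\ell\in\mathcal N\}$.

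*Step 1: $D$ is injective.* Each boundary component is embedded by $D$ and separates $\mathbb S^n$. Along it, glue to $\Sigma$ the side opposite to the image of a collar. This gives a closed connected manifold with a local homeomorphism to $\mathbb S^n$, which must be a homeomorphism. Shrinking $\Sigma'$, we may assume that $D$ is injective on $\Sigma'$.

*Step 2: null rays.* Suppose $\langle x(q),\ell\rangle=0$ for some $q\in\Sigma$ and $\ell\in\mathcal N$. We claim that for every $m>0$, the point $x(q)+m\ell$ lies strictly below an interior point of $\Sigma$.

The ray misses $P$, so it stays in $M_+$. As long as it projects into $D(\Sigma)$, consider the height of $\Sigma$ above it. This height has positive derivative wherever it vanishes, because $\Sigma$ is spacelike and $\ell$ is past null. So it is positive for $m>0$. By $(\ast)$ the projection never reaches $D(\partial\Sigma)$, which proves the claim.

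Such a pair $(q,\ell)$ exists, since $\Sigma$ meets $\partial U_P$. Letting $m\to\infty$ gives $\omega_\ell\in D(\Sigma)$. Since $B$ is connected and misses $D(\partial\Sigma)$, we get $B\subset D(\operatorname{int}\Sigma)$.

*Step 3: a good mirror.* For a unit spacelike vector $e\perp a$, put
$$R_ex=x-2\langle x,e\rangle e,\qquad d_e=\langle x,e\rangle,\qquad j_e=D^{-1}\circ\pi\circ R_e\circ x.$$
Fix $\ell\in\mathcal N$ and a unit spacelike $e'$ orthogonal to $a$ and $\ell$. We claim that $e^{(k)}=e'+k\ell$ is good for large $k$.

Otherwise, along a subsequence, goodness fails at points $q_k\to q$. We have
$$R_{e^{(k)}}x(q_k)=x(q_k)+m_k(\ell+e'/k),\qquad m_k=-2k\langle x(q_k),e^{(k)}\rangle\ge0,$$
and we may assume $m_k\to m\in[0,\infty]$. If $m<\infty$, then $\langle x(q),\ell\rangle=0$.

- If $m=\infty$, the reflected points have $t\to-\infty$, and their projections tend to $\omega_\ell\in D(\operatorname{int}\Sigma)$. So $F(q_k)>0$.
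- If $0<m<\infty$, Step 2 gives $F(q_k)>0$.
- If $m=0$, the displacement directions tend to the past null vector $\ell$ at the interior point $q$. So $F(q_k)>0$ when $m_k>0$. When $m_k=0$, we have $\langle\nu,e^{(k)}\rangle>0$, and (3) gives $G(q_k)>0$.

In each case, for large $k$, the lift is defined at $q_k$ and $G(q_k)>0$. This contradiction proves the claim.

*Step 4: symmetry.* The set of unit spacelike $e\perp a$ with $\langle e,o\rangle<0$ is connected, and contains $e^{(k)}$ for large $k$. Its good elements form an open subset. This subset is also closed: a limit of good mirrors satisfies the hypothesis of Lemma 4, and these reflections do not fix $o$. So all these mirrors are good.

Now let $e$ be a unit vector orthogonal to $e_0$ and $e_1$. Both $e$ and $-e$ are limits of good mirrors. They cannot both be good, by (3) at the point of $\Sigma$ over $-e_1$. By Lemma 4, $R_e$ preserves $x(\Sigma)$.

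These reflections generate $O(n)$. So $\Sigma$ is a rotationally symmetric graph over a ball about $-e_1$, and Lemma 6 completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

We use the light-cone model, as in [MMY]. The space form of curvature $\epsilon$ is
$$\{\xi\in\mathbb R^{n+1,2}:\ \langle\xi,\xi\rangle=0,\ \langle\xi,E\rangle=1\},\qquad\langle E,E\rangle=-\epsilon.$$
Along $\Sigma$ we have $d\nu=d\xi\circ h$ and $\nabla^2\xi=h\,\nu-g\,(E+\epsilon\xi)$. Since $H$ is constant, $\operatorname{div}A=0$. Hence
$$\operatorname{div}(A\nabla\xi)=|A|^2\nu .$$

If $\kappa$ is the principal curvature of $P$, then $a=N-\kappa\xi$ is a constant unit spacelike vector along $P$. Choose orthonormal timelike vectors $b_1,b_2\perp a$, and set $b_3=a$. Write $\xi_i=\langle\xi,b_i\rangle$ and $\nu_i=\langle\nu,b_i\rangle$. Define
$$\omega=\xi_1\nu_2-\xi_2\nu_1,\qquad V=\xi_1\nabla\xi_2-\xi_2\nabla\xi_1,\qquad
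W=\det\begin{pmatrix}\xi_1&\xi_2&\xi_3\\ \nu_1&\nu_2&\nu_3\\ \nabla\xi_1&\nabla\xi_2&\nabla\xi_3\end{pmatrix}.$$
Because $A$ and $Ah$ are symmetric,
$$\operatorname{div}(AV)=|A|^2\omega,\qquad\operatorname{div}(AW)=0.$$

On $\partial\Sigma$ we have $\xi_3=0$, and $\nu_3=c$ is constant. Also $N=m\mu-c\nu$, where $m=\partial_\mu\xi_3$ and $m^2=1+c^2$. Pairing $N$ with $b_1$ and $b_2$ gives $m\,\partial_\mu\xi_i=c\nu_i+\kappa\xi_i$ for $i=1,2$. Hence $m\langle V,\mu\rangle=c\,\omega$. Since $W=\omega\nabla\xi_3-cV$ on the boundary, we also get $m\langle W,\mu\rangle=\omega$.

So $V-cW$ is tangent to $\partial\Sigma$. By (1), so is $A(V-cW)$. The divergence theorem gives
$$\int_\Sigma|A|^2\omega=0 .$$

The function $\omega$ never vanishes. Otherwise a nonzero combination of $\xi$ and $\nu$ would lie in the positive definite space $\{b_1,b_2\}^\perp$, whereas the span of $\xi$ and $\nu$ is negative semidefinite. Hence $A\equiv0$. ∎

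## 5. Proof of Theorem 3

View $\mathbb H^{n+1}$ as a hyperboloid in $\mathbb R^{n+1,1}$. Then $P=\{\langle x,a\rangle=\tau\}$ for a unit spacelike vector $a$. Choose $\nu$ so that $H>0$, and assume $\sigma=H/n\ge2$. Put
$$s=\langle x,a\rangle,\qquad p=\langle\nu,a\rangle.$$
On $\partial\Sigma$ we have $s=\tau$ and $p=c$, where $|c|=\chi\sqrt{1+\tau^2}$ and $\chi=|\cos\theta|<1$. All constants below depend only on $\tau$ and $c$.

Stability means that
$$Q(f)=\int_\Sigma\big(|\nabla f|^2-(|h|^2-n)f^2\big)-\int_{\partial\Sigma}qf^2\ \ge0\qquad\text{whenever }\int_\Sigma f=0.$$
The standard coefficient $q=\csc\theta\,h^P+\cot\theta\,h_{\mu\mu}$ (see [GWX, §2]) equals $(\tau-c\,h_{\mu\mu})/s_\mu$, where $s_\mu=\partial_\mu s$. Let $J=\Delta+|h|^2-n$.

### 5.1 Identities

Let $b\perp a$ be a unit timelike vector with $\langle x,b\rangle>0$, to be chosen in §5.2. Put
$$u=\langle x,b\rangle,\qquad w=\langle\nu,b\rangle,\qquad v=w-\sigma u,\qquad k=up-sw,$$
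$$K=u\nabla s-s\nabla u,\qquad L=p\nabla u-w\nabla s,\qquad T=\nabla u-cL-\tau K.$$

We have $\nabla^2u=ug-wh$ and $\nabla w=h\nabla u$, and likewise for $s$ and $p$. With $\operatorname{div}A=0$ these give $\nabla v=A\nabla u$ and
$$\Delta u=n(u-\sigma w),\qquad \operatorname{div}K=-n\sigma k,\qquad \operatorname{div}L=nk,$$
$$\operatorname{div}(A\nabla u)=-|A|^2w,\qquad \operatorname{div}(AK)=-|A|^2k,\qquad \operatorname{div}(AL)=0,$$
$$Ju=|A|^2u-n\sigma v,\qquad Jw=-nv,\qquad Jk=0.$$
The last equation holds because $k$ is the normal component of a Killing field.

Put $\rho=u-ck$ and $\eta=w-\tau k$. On the boundary, $s_\mu^2=1+\tau^2-c^2$ and
$$s_\mu u_\mu=\tau u-cw=\tau\rho-c\eta,\qquad w_\mu=h_{\mu\mu}u_\mu,\qquad s_\mu k_\mu=h_{\mu\mu}\rho-\eta .$$
It follows that $\rho_\mu=q\rho$ and $\eta_\mu=q\eta$. Moreover $T=s_\mu^2\nabla u-s_\mu u_\mu\nabla s$ there, so $T$ and $AT$ are tangent to $\partial\Sigma$.

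The function $\varphi=\rho-\sigma\eta=\frac1n\operatorname{div}T$ has mean zero and satisfies $J\varphi=|A|^2u$. Stability gives $\int|A|^2u\varphi\le0$. Add $\int\operatorname{div}(vAT)=0$ and use $u^2-w^2=1+|\nabla u|^2$. The result is
$$\int_\Sigma\Big[|A|^2\big(1+|\nabla u|^2+(\tau w-cu)k\big)+\langle A\nabla u,AT\rangle\Big]\le0. \tag{4}$$

We next derive a family of identities that may be added to (4). Let $\tilde s=s-(p-c)/\sigma$. It equals $\tau$ on $\partial\Sigma$, and $\nabla\tilde s=-A\nabla s/\sigma$. So for any smooth $\zeta$, the field $\zeta(\tilde s)A\nabla s$ is the gradient of a function vanishing on $\partial\Sigma$. Therefore
$$\int_\Sigma\zeta(\tilde s)\langle A\nabla s,V\rangle=0\qquad\text{whenever }\operatorname{div}V=0. \tag{5}$$

For smooth functions $\alpha,\beta$ on $\mathbb R$, put
$$m=\alpha(\tilde s)(s-\tau)+\beta(\tilde s)(p-c),\qquad m_1=\alpha'(\tilde s)(s-\tau)+\beta'(\tilde s)(p-c).$$
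Then $m=0$ on $\partial\Sigma$, and $\nabla m=(\alpha+\sigma\beta)\nabla s+(\beta-m_1/\sigma)A\nabla s$. Integrate $\operatorname{div}\big(mA(K+\sigma L)\big)$, and apply (5) with $V=K+\sigma L$ and with $V=AL$. This gives
$$\int_\Sigma\Big[|A|^2mk-\beta\langle A\nabla s,AK\rangle+m_1\langle A\nabla s,A(L+K/\sigma)\rangle\Big]=0. \tag{6}$$

Let $\mathcal D$ be the sum of the integrands in (4) and (6). Thus $\int_\Sigma\mathcal D\le0$.

### 5.2 Stability concentrates $|A|^2$ near a geodesic

For a vector $Z$, let $Z'$ be its projection to the Euclidean space $\{a,b\}^\perp$. Put $r=|x'|$. This is the hyperbolic sine of the distance to the geodesic $\mathbb H^{n+1}\cap\operatorname{span}(a,b)$.

Write $u=\sqrt{1+r^2}\cosh z$ and $s=\sqrt{1+r^2}\sinh z$. Let $E_r,E_z$ be the orthonormal vectors in the directions of increasing $r$ and $z$. Then
$$\bar\nabla u=r\cosh z\,E_r+\sinh z\,E_z,\qquad\bar\nabla s=r\sinh z\,E_r+\cosh z\,E_z. \tag{7}$$
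Consequently
$$K+k\nu=\sqrt{1+r^2}\,E_z,\qquad |L|\le r,\qquad |\nu'|^2=1+w^2-p^2\le1+r^2. \tag{8}$$

**Lemma 7.** *The vector $b$ can be chosen so that*
$$\int_\Sigma|A|^2r^2\le\frac{74}{(1-\chi)(\sigma-1)^2}\int_\Sigma|A|^2 .$$

*Proof.* Put
$$\psi=\rho-\frac{c\tau}{1+\tau^2}\,\eta=u-\frac{c}{1+\tau^2}(k+\tau w).$$
It satisfies $\psi_\mu=q\psi$. By (7) and (8), $k+\tau w$ is the normal component of a vector of squared length $(1+\tau^2)u^2-(s-\tau)^2$. Hence $(1-\chi)u\le\psi\le2u$.

Since $|w|\le u$, we have $\sigma u/2\le-v\le3\sigma u/2$. In particular
$$J\psi=|A|^2u-n\Big(\sigma-\frac{c\tau}{1+\tau^2}\Big)v\ \ge\ |A|^2u.$$
Integration by parts now gives, for every smooth $f$,
$$Q(\psi f)=\int_\Sigma\big(\psi^2|\nabla f|^2-f^2\psi J\psi\big)\le\int_\Sigma\big(\psi^2|\nabla f|^2-|A|^2u\psi f^2\big). \tag{9}$$

We choose $b$ by a balancing argument in the style of Hersch. Let $Y=\nu-\sigma x$, and let $Y^\perp$ be its projection to $a^\perp$. Since $\langle Y,Y\rangle=1-\sigma^2<0$ and $\langle Y,b\rangle=v<0$, the vector $Y^\perp$ is timelike and lies in the same cone as $b$.

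The possible vectors $b$ form a copy of $\mathbb H^n$. Send $b$ to the normalization of $\int_\Sigma\psi\,|v|^{-1}Y^\perp$. This map is continuous. Its image lies in the compact convex hull of the normalized vectors $Y^\perp$. By Brouwer's theorem it has a fixed point $b$. For this $b$, the $\mathbb R^n$-valued function $f=Y'/v$ satisfies $\int_\Sigma\psi f=0$.

If $e$ is a unit tangent vector with $Ae=\lambda e$, then
$$\partial_ef=\lambda v^{-2}\big(ve-\langle e,b\rangle Y\big)'.$$
The vector $ve-\langle e,b\rangle Y$ is orthogonal to $b$ and has squared length $v^2-(\sigma^2-1)\langle e,b\rangle^2\le v^2$. Hence $|\nabla f|^2\le|A|^2/v^2$.

Sum (9) over the components of $f$ and use stability:
$$\int_\Sigma|A|^2\frac{u\psi}{v^2}|Y'|^2\le\int_\Sigma|A|^2\frac{\psi^2}{v^2}.$$
The bounds on $\psi$ and $v$ turn this into $\int|A|^2|Y'|^2\le\frac{36}{1-\chi}\int|A|^2$. Finally, (8) gives $(\sigma-1)r\le1+|Y'|$, and the lemma follows. ∎

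### 5.3 Positivity near the geodesic

**Lemma 8.** *There are functions $\alpha,\beta$ and constants $\varepsilon,C_1,\sigma_1>0$ such that $\mathcal D\ge(\varepsilon-C_1r^2)|A|^2$ on $\Sigma$ whenever $\sigma\ge\sigma_1$.*

*Proof. Choice of $\alpha$ and $\beta$.* For $s\in\mathbb R$ put
$$U=\sqrt{1+s^2},\qquad\Lambda=s(s-\tau)-\beta U,\qquad\Xi=\alpha\,(s-\tau)-c(U+\beta).$$
We require
$$|\Lambda|+|\Xi|<U^2. \tag{10}$$
This condition is open, and it is convex in $(\alpha,\beta)$. It has a solution for every $s$. At $s=\tau$ take $\alpha=\beta=0$, using $\chi<1$. At $s\ne\tau$ solve $\Lambda=\Xi=0$.

For large $\pm s$, the constants $(\alpha,\beta)=\pm(c,-\tau)$ satisfy (10). Indeed they give $\Lambda=s^2\pm\tau(U-|s|)$ and $\Xi=-c(U-|s|)$, so $U^2-|\Lambda|-|\Xi|\to1$.

A partition of unity therefore gives smooth functions $\alpha(s),\beta(s)$ that satisfy (10) everywhere and equal $\pm(c,-\tau)$ for large $\pm s$.

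*The region $\pm s\ge S$.* We have $|p|\le\sqrt{1+s^2}$ and $\sigma\ge2$. So if $S$ is large, $\tilde s$ lies in the range where $\alpha$ and $\beta$ are constant. Then $m_1=0$ and $m=\pm(cs-\tau p)$.

Let $\lambda=u\mp s=\sqrt{1+r^2}\,e^{-|z|}$. Since $b\mp a$ is null, $|\bar\nabla\lambda|=\lambda$. We find
$$\mathcal D=|A|^2\big(1+|\nabla u|^2+(\tau\,\partial_\nu\lambda-c\lambda)k\big)+|A\nabla u|^2-c\langle A\nabla u,AL\rangle-\tau\langle A\nabla\lambda,AK\rangle .$$
By (8),
$$\mathcal D\ge|A|^2\Big(1-\tfrac14c^2r^2-(2|\tau|+|c|)(1+r^2)e^{-|z|}\Big).$$
Since $e^{-|z|}\le\min(1,\sqrt{1+r^2}/S)$, we have $(1+r^2)e^{-|z|}\le3/S+2r^2$. Fix $S$ so large that $\mathcal D\ge(\frac12-Cr^2)|A|^2$ in this region.

*The region $|s|\le S$, $r\ge1$.* Here $z$, $|\nabla s|$, $m$ and $m_1$ are bounded. The quantities $u,w,k,\nabla u,K,L$ are $O(r)$. So $|\mathcal D|\le Cr^2|A|^2$.

*The region $|s|\le S$, $r\le1$.* By (7) and (8), the following hold up to errors $O(r)$:
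$$u=U,\quad w=sk,\quad p=Uk,\quad\nabla u=sK,\quad\nabla s=UK,\quad L=0,\quad k^2+|K|^2=1.$$
Also $\tilde s=s+O(1/\sigma)$. Substitution gives
$$\mathcal D=|A|^2\big(U^2-\Lambda k^2+\Xi k\big)+\Lambda|AK|^2+O(r+1/\sigma)|A|^2.$$
The two terms containing $\Lambda$ have opposite signs, so
$$\mathcal D\ge\big(U^2-|\Lambda|-|\Xi|-Cr-C/\sigma\big)|A|^2.$$
By (10) and compactness, $U^2-|\Lambda|-|\Xi|\ge3\varepsilon$ on $[-S,S]$ for some $\varepsilon\in(0,\frac12)$. Take $\sigma_1\ge\max(2,C/\varepsilon)$ and use $Cr\le\varepsilon+C^2r^2/(4\varepsilon)$. A sufficiently large $C_1$ then works in all three regions. ∎

### 5.4 Conclusion

For $\sigma\ge\sigma_1$, Lemmas 7 and 8 give
$$0\ge\int_\Sigma\mathcal D\ge\Big(\varepsilon-\frac{74\,C_1}{(1-\chi)(\sigma-1)^2}\Big)\int_\Sigma|A|^2 .$$
The bracket is positive once $\sigma$ exceeds a constant depending only on $\tau$ and $c$. Let $\sigma_0$ be large enough for both signs of $c$. Then $A\equiv0$, and $\Sigma$ is immersed in a geodesic sphere, which $P$ divides into two caps.

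Cut $\Sigma$ along $x^{-1}(P)$. Each piece covers one of the caps, so it is a copy of that cap. Two adjacent pieces would form a closed component of $\Sigma$. So there is only one piece, and $\Sigma$ is a spherical cap. ∎
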